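# A short proof of the Katětov–Shirota theorem for Samuel realcompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrido and Meroño proved that a metric space is Samuel realcompact if and only if it is Bourbaki-complete and all its uniformly discrete subsets have non-measurable cardinal. We prove this directly from the definitions. The hard direction uses one explicit function, a sum of truncated distances, and uses it once. The same proof works for uniform spaces.

## 1. The theorem

Let $(X,d)$ be a nonempty metric space, and let $U(X)$ be the vector lattice of real uniformly continuous functions on $X$. A *homomorphism* is a linear map $\varphi:U(X)\to\mathbb R$ with $\varphi(1)=1$ and $\varphi(|f|)=|\varphi(f)|$. The homomorphisms form the Samuel realcompactification $H(U(X))$. The space is *Samuel realcompact* if $X=H(U(X))$, that is, if every homomorphism is evaluation at a point.

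For $\varepsilon>0$ and $A\subseteq X$, put
$$N_\varepsilon(A)=\{x\in X:d(x,A)<\varepsilon\},\qquad\text{where } d(x,\emptyset)=\infty .$$
The iterate $N_\varepsilon^m(A)$, for $m\ge0$, consists of the points reachable from $A$ in at most $m$ steps of length less than $\varepsilon$. A net is *Bourbaki–Cauchy* if, for every $\varepsilon>0$, it is eventually in some set $N_\varepsilon^m(\{x\})$. The space is *Bourbaki-complete* if every such net has a cluster point [3].

A subset of $X$ is *uniformly discrete* if, for some $\varepsilon>0$, its distinct points are at distance at least $\varepsilon$. A partition of $X$ is *uniform* if, for some $\varepsilon>0$, its distinct members are at distance at least $\varepsilon$.

A *0–1 measure* on a set $R$ is a countably additive map $\mu:\mathcal P(R)\to\{0,1\}$ with $\mu(R)=1$. The set $R$ has *non-measurable cardinal* if every 0–1 measure on $R$ gives measure $1$ to a singleton.

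**Theorem** (Garrido–Meroño [4]). *The following are equivalent.*

* **(a)** *$X$ is Samuel realcompact.*
* **(b)** *$X$ is Bourbaki-complete, and every uniformly discrete subset of $X$ has non-measurable cardinal.*
* **(c)** *$X$ is Bourbaki-complete, and every uniform partition of $X$ has non-measurable cardinal.*

## 2. Earlier proofs and what is new

The original proof [4] constructs a family of uniformly equivalent metrics $\rho_{n,f}$ and determines their bounded sets. It then represents $H(U(X))$ as an intersection of Lipschitz realcompactifications inside the Samuel compactification.

Garrido and Meroño [5] and Hušek [7] extended the theorem to uniform spaces. Meroño's thesis [9, Theorem 3.1.23] gives another proof, based on embedding theorems for Bourbaki-complete spaces.

The simplest proof I have examined is that of [5], cited here with the numbering of its arXiv version. I have not been able to consult the proof in [7], so the following comparison is with [5].

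* **Sufficiency in [5]** (Proposition 10) has two stages. The first uses two-element partitions and countable partitions to show that a Cauchy filter of the weak uniformity contains a single chain component. The second bounds the number of steps within that component. It builds a cover by overlapping annuli and invokes Isbell's theorem that linear uniform covers belong to the weak uniformity [8].
* **Necessity in [5]** identifies $H(U(X))$ with a completion inside a power of $\mathbb R$ (Theorem 1). It uses the preservation of Bourbaki-completeness by products and closed subspaces (Proposition 6, Theorems 7 and 8). It also quotes the theorem on closed discrete subspaces of realcompact spaces.

The new point here is to replace the two stages of sufficiency by one. We give a set $T$ of representatives of chain components measure $1$ when the given ultrafilter contains a *finite* iterate $N_\varepsilon^m(T)$. One diagonal sequence of sets then proves that this is a 0–1 measure, and an atom of this measure is already the Bourbaki–Cauchy condition at scale $\varepsilon$. Necessity reduces to two immediate boundedness checks.

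The proof therefore needs no remetrization, compactification, completion, annular cover, product theorem or theory of realcompact spaces. It assumes only the basic properties of ultrafilters.

Several ideas are borrowed. Putting a measure on the chain components comes from [4, 5]. Building uniformly continuous functions from iterated neighbourhoods goes back to Atsuji [1] and Hejcman [6]. Lemma 2 is an elementary form of that idea and takes the place of Isbell's theorem. Recognizing ultrafilters by their behaviour on partitions is also classical; see [2]. No result from these papers is assumed.

## 3. The definitions in terms of ultrafilters

Call an ultrafilter $\mathcal U$ on $X$

* *bounded* if every $f\in U(X)$ is bounded on some member of $\mathcal U$;
* *Bourbaki–Cauchy* if, for every $\varepsilon>0$, it contains some set $N_\varepsilon^m(\{x\})$.

The following translation is routine.

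**Lemma 1.**

1. *$X$ is Bourbaki-complete if and only if every Bourbaki–Cauchy ultrafilter converges.*
2. *$X$ is Samuel realcompact if and only if every bounded ultrafilter converges.*

*Proof.* (1) An ultrafilter containing the tails of a Bourbaki–Cauchy net is Bourbaki–Cauchy, and a limit of it is a cluster point of the net. Conversely, let $\mathcal U$ be a Bourbaki–Cauchy ultrafilter, and choose $x_A\in A$ for each $A\in\mathcal U$. Ordered by reverse inclusion, $(x_A)$ is a Bourbaki–Cauchy net. A cluster point of this net lies in the closure of every member of $\mathcal U$, so it is a limit of $\mathcal U$.

(2) A bounded ultrafilter $\mathcal U$ defines a homomorphism $f\mapsto\lim_{\mathcal U}f$. This is evaluation at $x$ if and only if $\mathcal U\to x$; for "only if", take $f=d(\cdot,x)$. It remains to see that every homomorphism $\varphi$ arises in this way.

For $g\in\ker\varphi$, the set $Z_g=\{|g|<1\}$ is nonempty. Indeed, $\varphi$ preserves order, so $|g|\ge1$ would give $0=\varphi(|g|)\ge1$. Since $Z_g\cap Z_h\supseteq Z_{|g|+|h|}$, some ultrafilter $\mathcal U$ contains all these sets. Taking $g=(f-\varphi(f))/\delta$ gives $\{|f-\varphi(f)|<\delta\}\in\mathcal U$ for all $f\in U(X)$ and $\delta>0$. Thus $\mathcal U$ is bounded and $\varphi(f)=\lim_{\mathcal U}f$. ∎

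## 4. The proof

**Lemma 2.** *Let $\varepsilon>0$, and let $A_0,A_1,\dots$ cover $X$, with $N_\varepsilon(A_n)\subseteq A_{n+1}$ for all $n$. Then every bounded ultrafilter contains some $A_n$.*

*Proof.* Put
$$f(x)=\sum_{n\ge0}\min\{\varepsilon,\,d(x,A_n)\}.$$
The sets $A_n$ increase and cover $X$, so at each point only finitely many terms are nonzero.

Suppose $d(x,y)<\varepsilon$, and let $k$ be the first index for which $A_k$ contains $x$ or $y$. For $n>k$, both points lie in $A_n$, so the $n$th term is $0$ at both. For $n<k-1$, neither lies in $A_{n+1}$, so the $n$th term is $\varepsilon$ at both. At most two terms remain, and each is $1$-Lipschitz. Hence $|f(x)-f(y)|\le2d(x,y)$, and $f\in U(X)$.

Outside $A_n$, the terms with indices $0,\dots,n-1$ all equal $\varepsilon$. So $A_n\supseteq\{f<n\varepsilon\}$, and a bounded ultrafilter contains the latter set for large $n$. ∎

**Proof of (c) ⇒ (a).** By Lemma 1, it suffices to show that every bounded ultrafilter $\mathcal U$ is Bourbaki–Cauchy. Fix $\varepsilon>0$ and write $N=N_\varepsilon$.

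Call two points equivalent if they are joined by finitely many steps of length less than $\varepsilon$. The classes form a uniform partition. Choose a set $R$ with exactly one point in each class. For $T\subseteq R$, define
$$\mu(T)=\begin{cases}1&\text{if }N^m(T)\in\mathcal U\text{ for some }m,\\ 0&\text{otherwise.}\end{cases}$$
We claim that whenever $R$ is the disjoint union of sets $T_0,T_1,\dots$, some possibly empty,
$$\sum_{k\ge0}\mu(T_k)=1.\tag{$*$}$$
At most one term is $1$, because for $j\ne k$ no point is reachable from both $T_j$ and $T_k$. To see that some term is $1$, put
$$A_n=N^n(T_0)\cup\dots\cup N^n(T_n).$$
These sets cover $X$, and $N(A_n)\subseteq A_{n+1}$. By Lemma 2, $\mathcal U$ contains some $A_n$. Being an ultrafilter, it contains one of the sets $N^n(T_k)$. This proves $(*)$.

Since $\mu(\emptyset)=0$, identity $(*)$ makes $\mu$ a 0–1 measure. Indeed, $\mu(R)=1$, and if $S$ is the disjoint union of $S_0,S_1,\dots\subseteq R$, then $\mu(S)$ and $\sum_k\mu(S_k)$ both equal $1-\mu(R\setminus S)$.

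By (c), $\mu(\{r\})=1$ for some $r\in R$. This says that $N^m(\{r\})\in\mathcal U$ for some $m$, as required.

**Proof of (a) ⇒ (b).** Given $f\in U(X)$, choose $\varepsilon>0$ such that $d(x,y)<\varepsilon$ implies $|f(x)-f(y)|\le1$. Then $|f|\le|f(x)|+m$ on $N_\varepsilon^m(\{x\})$. So every Bourbaki–Cauchy ultrafilter is bounded, and $X$ is Bourbaki-complete by Lemma 1.

Now let $\mu$ be a 0–1 measure on a uniformly discrete set $D\subseteq X$. The ultrafilter $\{A\subseteq X:\mu(A\cap D)=1\}$ is bounded, because for each $f$ the countably many sets $\{|f|\le n\}$ cover $X$. By Lemma 1 it converges, so it contains balls of arbitrarily small radius. A sufficiently small ball meets $D$ in at most one point. Hence some singleton has measure $1$.

**Proof of (b) ⇒ (c).** Choosing one point from each member of a uniform partition gives a uniformly discrete set of the same cardinal. ∎

## 5. Two by-products

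**Uniform spaces.** The proof also gives the theorem for every Hausdorff uniform space, which is the generality of [5]. In the definitions, replace each choice of $\varepsilon$ by a choice of a pair $(d,\varepsilon)$, where $d$ is a uniformly continuous pseudometric. The sets $\{d<\varepsilon\}$ form a base of the uniformity, so this yields the usual notions.

In Lemma 1(2), test convergence with all the functions $d(\cdot,x)$. In (a) ⇒ (b), choose the pair $(d,\varepsilon)$ to suit the given $f$ or $D$. Everything else is unchanged, since it uses one pair $(d,\varepsilon)$ at a time and never requires $d$ to separate points.

**A version without cardinal hypotheses.** The argument describes the bounded ultrafilters of an arbitrary metric space, even in the presence of measurable cardinals.

**Proposition.** *An ultrafilter $\mathcal U$ on $X$ is bounded if and only if, for every $\varepsilon>0$, there is a 0–1 measure $\mu$ on a uniformly discrete set $R\subseteq X$ such that, for all $T\subseteq R$,*
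$$\mu(T)=1\ \Longrightarrow\ N_\varepsilon^m(T)\in\mathcal U\text{ for some }m.$$

*Proof.* The construction of $\mu$ in (c) ⇒ (a) used only that $\mathcal U$ is bounded. Conversely, given $f\in U(X)$, choose $\varepsilon$ as in (a) ⇒ (b), and take the corresponding $R$ and $\mu$. For some $n$, the set $T=\{r\in R:|f(r)|\le n\}$ has measure $1$. Then $N_\varepsilon^m(T)\in\mathcal U$ for some $m$, and $|f|\le n+m$ on this set. ∎

The Bourbaki–Cauchy ultrafilters are exactly those for which $\mu$ can be taken to be a point mass at every scale.
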